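\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{mthm}{Theorem}
\newtheorem{mlem}[mthm]{Lemma}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ss}{{\mathcal S}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\gr}{\operatorname{graph}}
\newcommand{\trdeg}{\operatorname{tr\,deg}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dd}{\operatorname{d}}
\newcommand{\sd}{\operatorname{s}}
\newcommand{\td}{\operatorname{t}}
\newcommand{\p}{{\tt p}}
\newcommand{\q}{{\tt q}}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title[The substitution theorem for semialgebraic functions]{The substitution theorem for semialgebraic functions:\\ a counterexample and a short proof of the sharp form}
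\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a semialgebraic set over a real closed field $R$. Fernando's Substitution Theorem I asserts that every $R$-homomorphism from the ring of continuous semialgebraic functions on $M$ to a real closed field becomes an evaluation at an adjacent point, after restriction to a closed subset and a change of embedding. We show that this is false for a convex subset of $R^3$. We then determine the homomorphisms for which the assertion is true, and give a short elementary proof for all of them. It is true for every homomorphism exactly when the points of $M$ of local dimension at least three form a locally closed set. For arbitrary $M$ it remains true on any prescribed finite family of functions. The same methods give short proofs of the Substitution Lemma and of the weak continuous extension property.
\end{abstract}

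\maketitle

\section*{Introduction and statements of the main results}

A substitution theorem identifies the homomorphisms from a ring of functions to a real closed field with evaluations at points. The model is Efroymson's theorem on Nash functions \cite{e}. There are analogues for continuous rational functions \cite{fmq}, and for continuous semialgebraic functions on a locally closed set \cite{cc,s}. Fernando \cite{f} studied arbitrary semialgebraic sets. The argument for his main result \cite[Thm.~2]{f} uses real closed rings, the dimension theory of real spectra, chains of prime $z$-ideals and a long construction with tubular neighborhoods.

\emph{That result is false as stated, so it cannot be proved at full strength.} We give a counterexample, and we prove the assertion, without the tools just listed, in every case in which it is true. We know of no earlier record of the failure. Statements from \cite{f} are quoted and numbered as in its arXiv version, which we have not compared with the printed text.

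\subsection*{Cores and substitution triples}
Throughout, $R\subset F$ are real closed fields and $M\subset R^n$ is semialgebraic. Semialgebraic maps are continuous by convention. We write $\Ss(M)$ for the $R$-algebra of semialgebraic functions on $M$, and \emph{homomorphism} means homomorphism of $R$-algebras. A subscript $F$ denotes extension of coefficients, $M_x$ is the germ of $M$ at $x$, and $\dim\varnothing=-\infty$. A semialgebraic map $h:N\to M$ induces $h^*:\Ss(M)\to\Ss(N)$, $f\mapsto f\circ h$. It is a \emph{closed embedding} if it is a homeomorphism onto a closed subset of $M$.

For a homomorphism $\varphi:\Ss(M)\to F$ and a semialgebraic map $u=(u_1,\ldots,u_m):M\to R^m$, put $\varphi(u):=(\varphi(u_1),\ldots,\varphi(u_m))\in F^m$. The following notions come from \cite{f}.
\begin{itemize}
\item The \emph{core} of $\varphi$ is the point $\varphi(\id_M)\in F^n$.
\item A point $\p\in F^n$ is \emph{adjacent} to $M$ if $\p\in L_F$ whenever $L\supset M$ is locally closed and semialgebraic.
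\item The \emph{depth} of $\p$ is $\dd(\p):=\trdeg_RR(\p)$. For $\p\in\cl(M)_F$ this is the number ${\rm d}_{\cl(M)}(\p)$ of \cite{f}, by (P2) below.
\item $M$ is \emph{appropriately embedded} if it is bounded and, at every $x\in\cl(M)\setminus M$, the germ $M_x$ is semialgebraically connected and $\dim(\cl(M)\setminus M)_x=\dim M_x-1$.
\end{itemize}
A \emph{substitution triple} $(N,h,\p)$ for $\varphi$ consists of an appropriately embedded set $N\subset R^n$, a closed embedding $h:N\to M$ and a point $\p\in F^n$ adjacent to $N$, such that
\begin{itemize}
\item[(S1)] $\p\in N_F$ or $\dd(\p)=\dim N_{F,\p}-1$;
\item[(S2)] $\varphi=\psi_\p\circ h^*$, where $\psi_\p$ is the only homomorphism $\Ss(N)\to F$ with core $\p$.
\end{itemize}
In these terms, \cite[Thm.~2]{f} says that every homomorphism has a substitution triple.

\subsection*{Main results}
Let $R\langle\veps\rangle$ be the real closure of $R(\veps)$, where $\veps$ is a positive infinitesimal. Consider the tetrahedron $T$ and its convex subset $H$ given by
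$$
T:=\{(x,y,z)\in R^3:\ x,y,z\geq0,\ x+y+z\leq1\},\qquad H:=(T\cap\{z>0\})\cup\{0\}.
$$

\begin{mthm}[Counterexample]\label{counter}
For $F=R\langle\veps\rangle$, the formula
$$
\varphi_0(f):=\lim_{y\to0^+}\ \lim_{z\to0^+}f_F(\veps,y,z),
$$
with limits taken in $F$, defines a homomorphism $\Ss(H)\to F$ that has no substitution triple.
\end{mthm}

The other basic statement of \cite{f}, its Lemma 1, is correct. We reprove it in full.

\begin{mlem}[Substitution Lemma]\label{sl}
Let $\p\in F^n$ be adjacent to $M$ and put $e:=\dim M_{F,\p}$.
\begin{itemize}
\item[(i)] If $\p\in M_F$, the only homomorphism $\Ss(M)\to F$ with core $\p$ is $f\mapsto f_F(\p)$. The equality $\dd(\p)=e$ forces $\p\in M_F$.
\item[(ii)] Suppose that $M$ is appropriately embedded, $\p\notin M_F$ and $\dd(\p)=e-1$. Then $\p$ is the core of exactly one homomorphism $\psi_\p$. Every $f\in\Ss(M)$ has an extension $\widehat f\in\Ss(M_f)$, where $M\subset M_f\subset\cl(M)$ and $\p\in(M_f)_F$, and $\psi_\p(f)=\widehat f_F(\p)$.
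\item[(iii)] If $\p\notin M_F$ and $\dd(\p)\leq e-2$, then $\p$ is the core of infinitely many homomorphisms.
\end{itemize}
\end{mlem}

Two integers decide whether a substitution triple exists. Say that a semialgebraic set $A\subset M$ \emph{carries} $\varphi$ if $\varphi(f)=0$ for every $f\in\Ss(M)$ that vanishes on $A$. Equivalently, $\ker\varphi$ lies in the closure of $A$ in the Zariski spectrum (compare \cite[\S2]{f2}). Define
$$
\sd(\varphi):=\min\{\dim A:\ A\text{ carries }\varphi\},\qquad\td(\varphi):=\trdeg_R\varphi(\Ss(M)).
$$
We shall see that $\td(\varphi)\leq\sd(\varphi)$.

\begin{mthm}[Substitution Theorem, sharp form]\label{main}
Let $\varphi:\Ss(M)\to F$ be a homomorphism.
\begin{itemize}
\item[(i)] There are an appropriately embedded set $N\subset R^n$ whose closure is a convex polytope, a closed embedding $h:N\to M$ and a homomorphism $\psi:\Ss(N)\to F$ such that $\varphi=\psi\circ h^*$. The core $\p$ of $\psi$ is adjacent to $N$ and satisfies
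$$
\dd(\p)=\td(\varphi),\qquad\dim N_{F,\p}=\sd(\varphi).
$$
\item[(ii)] $\varphi$ has a substitution triple if and only if $\sd(\varphi)\leq\td(\varphi)+1$. In that case $(N,h,\p)$ is one.
\end{itemize}
\end{mthm}

\begin{mcor}[Range of validity]\label{range}
Every homomorphism from $\Ss(M)$ to every real closed extension of $R$ has a substitution triple if and only if
$$
M^{\geq3}:=\{x\in M:\ \dim M_x\geq3\}
$$
is locally closed. This holds, in particular, if $\dim M\leq2$ or if $M$ is locally closed.
\end{mcor}

Two substitutes for \cite[Thm.~2]{f} hold with no hypothesis. The first is that theorem with its quantifiers exchanged. The second says that each homomorphism is the standard part of an evaluation.

\begin{mthm}[Arbitrary homomorphisms]\label{all}
Let $\varphi:\Ss(M)\to F$ be a homomorphism.
\begin{itemize}
\item[(i)] Given $f_1,\ldots,f_r\in\Ss(M)$, some homomorphism $\varphi':\Ss(M)\to F$ with a substitution triple satisfies $\varphi'(f_i)=\varphi(f_i)$ for all $i$.
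\item[(ii)] There are a real closed field $E\supset F$ and a point $\q\in M_E$ such that $|f_E(\q)-\varphi(f)|<\delta$ for all $f\in\Ss(M)$ and all positive $\delta\in F$.
\end{itemize}
\end{mthm}

As in \cite{f}, the uniqueness in Lemma \ref{sl}(ii) comes from an extension result. The following statement contains \cite[Thm.~5]{f}.

\begin{mthm}[Weak continuous extension property]\label{ext}
Assume that $M_x$ is semialgebraically connected for all $x\in\cl(M)\setminus M$, and let $f\in\Ss(M)$. Then $f$ extends to a semialgebraic function on $V\setminus Y$, where $V$ is an open semialgebraic neighborhood of $M$ in $\cl(M)$, the set $Y\subset\cl(M)\setminus M$ is semialgebraic, and $\dim(Y\cap U)\leq\dim(M\cap U)-2$ for every open semialgebraic $U\subset R^n$.
\end{mthm}

\subsection*{Methods and earlier work}
Three observations shorten the proofs. First, $\varphi(f)$ is always a cluster value of $f_F$ at the core; this replaces real closed rings. Second, one open simplex of a triangulation carries $\varphi$; this replaces the chains of prime ideals. Third, only that simplex has to be appropriately embedded, and one explicit formula does it.

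Several ingredients are borrowed. Lemma \ref{comp} is known from \cite{cc,s}, and its proof adapts the use of absolute values in \cite[Lemma 1.1]{f}. Choosing an embedding whose core has maximal transcendence degree is the idea behind the brimming compactifications of Fernando and Gamboa \cite{fg}. Limits along paths, cones over a face, and removing a neighborhood of a missing face all occur in \cite{f}. So does the device of multiplying a bounded function by a coordinate to make it continuous \cite[Example 2.2]{f}. Cluster sets are a familiar tool in o-minimal geometry; see \cite{fkms} for an analogue of Theorem \ref{ext} on open cells. Theorem \ref{all}(ii) is a routine compactness argument, for which we claim no novelty. No result of these papers is assumed in the proofs.

Section \ref{s1} collects the standard facts we use and the elementary properties of homomorphisms. Section \ref{s2} proves Theorem \ref{counter}, and Section \ref{s3} proves Theorem \ref{ext}. Section \ref{s4} treats the embedding of a simplex. The remaining results are proved in Section \ref{s5}.

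\section{Preliminaries on semialgebraic sets and homomorphisms}\label{s1}

\subsection{Standard facts}
We use the Transfer Principle freely \cite[\S5.2--5.3]{bcr}. Recall that a bounded function of one variable with semialgebraic graph has one-sided limits \cite[Ch.~3]{vdd}, and that semialgebraic maps preserve closed and bounded semialgebraic sets \cite[2.5.8]{bcr}. We also need the following.

\smallskip\noindent(P1) \emph{Dimension} (\cite[\S2.8]{bcr}, \cite[Ch.~4]{vdd}). A semialgebraic set $A$, its closure and its Zariski closure have the same dimension, and $\dim(\cl(A)\setminus A)\leq\dim A-1$. Semialgebraic maps do not raise dimension. If all fibers of a semialgebraic surjection $A\to B$ have dimension one, then $\dim A=\dim B+1$.

\smallskip\noindent(P2) \emph{For $\p\in F^m$, the depth $\dd(\p)$ is the least dimension of a semialgebraic set $A\subset R^m$ with $\p\in A_F$.} Indeed, the polynomials vanishing on such an $A$ vanish at $\p$, and the minimum is attained by the zero set of the ideal of $\p$. In particular, $\dd(g_F(\p))\leq\dd(\p)$ for semialgebraic maps $g$ over $R$.

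\smallskip\noindent(P3) \emph{For $\p\in\cl(M)_F$ there is an open semialgebraic set $U\subset R^n$ with $\p\in U_F$ and $\dim(M\cap U)\leq\dim M_{F,\p}$.} To get $U$, decompose $M$ into cells and remove from $R^n$ the closures of the cells of dimension greater than $\dim M_{F,\p}$.

\smallskip\noindent(P4) \emph{Triangulation. Given finitely many semialgebraic sets $A_i\subset R^m$, there are a finite simplicial complex $K$ and a semialgebraic embedding $w:R^m\to|K|$ such that each $w(A_i)$ is a union of open simplices.} Identify $R^m$ with an open cube and apply \cite[9.2.1]{bcr} to its closure. We write $\sigma^0$ for the relative interior of a simplex $\sigma$.

\smallskip\noindent(P5) \emph{Finiteness theorem} \cite[2.7.2]{bcr}. Every closed semialgebraic subset of $R^m$ has the form $\{\max_i\min_jP_{ij}\geq0\}$ for finitely many polynomials $P_{ij}$.

\smallskip\noindent(P6) \emph{Tietze theorem} (\cite{dk}, \cite[Ch.~8]{vdd}). If $A$ is a closed semialgebraic subset of $M$, the restriction $\Ss(M)\to\Ss(A)$ is surjective.

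\subsection{Composition and cluster values}
In the rest of this section $\varphi:\Ss(M)\to F$ is a homomorphism with core $\p$.

\begin{lem}\label{comp}
Let $u:M\to L$ be a semialgebraic map, where $L\subset R^m$ is locally closed. Then $\varphi(u)\in L_F$, and $\varphi(g\circ u)=g_F(\varphi(u))$ for all $g\in\Ss(L)$. In particular, $\p$ is adjacent to $M$.
\end{lem}
\begin{proof}
Nonnegative functions are squares, and positive functions are squares of units. So $\varphi$ preserves weak and strict inequalities. It follows that $\varphi(|f|)=|\varphi(f)|$, and hence that $\varphi$ commutes with $\max$ and $\min$.

Write a closed semialgebraic set $C\subset R^m$ as $\{c\geq0\}$, with $c=\max_i\min_jP_{ij}$. Then $\varphi(c\circ u)=c_F(\varphi(u))$. Thus $\varphi(u)\in C_F$ if $u(M)\subset C$, and $\varphi(u)\notin C_F$ if $u(M)\cap C=\varnothing$. Taking $C=\cl(L)$ and $C=\cl(L)\setminus L$ gives $\varphi(u)\in L_F$. For the formula, apply this to the map $(u,g\circ u)$ and the locally closed set $\gr(g)$.
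\end{proof}

\begin{cor}\label{cluster}
Let $f\in\Ss(M)$ extend to $\widehat f\in\Ss(M')$, where $M\subset M'\subset\cl(M)$ and $\p\in M'_F$. Then $\varphi(f)=\widehat f_F(\p)$.
\end{cor}
\begin{proof}
By Lemma \ref{comp}, $(\p,\varphi(f))\in\cl(\gr(f))_F$. By continuity, the part of $\cl(\gr(f))$ over $M'$ lies in the graph of $\widehat f$.
\end{proof}

\subsection{Carriers}
The closure in $M$ of a carrier is a carrier of the same dimension. So $\sd(\varphi)$ is attained by a closed subset of $M$.

\begin{lem}\label{carrier}
\begin{itemize}
\item[(i)] If $M$ is a finite union of semialgebraic sets $A_i$, one of them carries $\varphi$.
\item[(ii)] Let $h:N\to M$ be a closed embedding. Then $\varphi$ factors as $\psi\circ h^*$ if and only if $h(N)$ carries $\varphi$. In that case $\td(\psi)=\td(\varphi)$ and $\sd(\psi)=\sd(\varphi)$.
\item[(iii)] $\dd(\p)\leq\td(\varphi)\leq\sd(\varphi)\leq\dim M_{F,\p}$. If $\p\in M_F$, the first three numbers are equal.
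\end{itemize}
\end{lem}
\begin{proof}
(i) Otherwise choose $f_i$ vanishing on $A_i$ with $\varphi(f_i)\neq0$. Then $\prod f_i=0$ but $\varphi(\prod f_i)\neq0$.

(ii) Identify $N$ with $h(N)$. By (P6), $h^*$ is surjective, which gives the equivalence and $\td(\psi)=\td(\varphi)$. Every carrier of $\psi$ carries $\varphi$. Conversely, let $A$ be a closed carrier of $\varphi$ and let $g\in\Ss(N)$ vanish on $A\cap N$. Extend $g$ by zero to $N\cup A$, and then to $M$ by (P6). This shows $\psi(g)=0$, so $A\cap N$ carries $\psi$.

(iii) The first inequality is clear. For any tuple $u$ in $\Ss(M)$ we have $\varphi(u)\in\cl(u(M))_F$, so $\dd(\varphi(u))\leq\dim M$. Thus $\td(\varphi)\leq\dim M$. By (ii) we may apply this to a closed carrier, and obtain $\td(\varphi)\leq\sd(\varphi)$.

Take $U$ as in (P3) and $g\in\Ss(R^n)$ with zero set $R^n\setminus U$. Since $\varphi(g|_M)=g_F(\p)\neq0$, the set $M\setminus U$ does not carry $\varphi$. By (i), $M\cap U$ does. This is the third inequality.

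If $\p\in M_F$, then $\varphi$ is evaluation at $\p$ by Corollary \ref{cluster}. It is therefore carried by every semialgebraic $A\subset M$ with $\p\in A_F$, and $\sd(\varphi)\leq\dd(\p)$ by (P2).
\end{proof}

\begin{cor}\label{necessary}
If $\varphi$ has a substitution triple, then $\sd(\varphi)\leq\td(\varphi)+1$.
\end{cor}
\begin{proof}
Let $(N,h,\q)$ be a triple. In both cases of (S1), Lemma \ref{carrier}(iii) gives $\sd(\psi_\q)\leq\dd(\q)+1\leq\td(\psi_\q)+1$. Now use Lemma \ref{carrier}(ii).
\end{proof}

This proof does not use the ambient dimension of $N$, nor that $N$ is appropriately embedded. Relaxing these requirements would therefore not avoid the counterexample.

\section{A counterexample in dimension three}\label{s2}

\begin{proof}[Proof of Theorem \ref{counter}]
A function $f\in\Ss(H)$ is continuous at $0$, so it is bounded on the intersection of $H$ with a ball around $0$ whose radius lies in $R$. By transfer, $f_F(\veps,y,z)$ is bounded for $0<y,z<\veps$. Hence the inner limit exists. It is a bounded function of $y$ with semialgebraic graph, so the outer limit exists too. Limits respect sums and products, so $\varphi_0$ is a homomorphism. Its core is $(\veps,0,0)$ and $\trdeg_RF=1$, whence $\td(\varphi_0)=1$.

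Let $A\subset H$ be semialgebraic of dimension at most $2$. Choose a nonzero polynomial over $R$ that vanishes on $A$, and write it as $z^kQ$ with $Q(x,y,0)\not\equiv0$. Define
$$
f:=\frac{x\,|Q|}{|Q|+z}\quad\text{on }H\setminus\{0\},\qquad f(0):=0.
$$
The denominator is positive on $H\setminus\{0\}$ and $0\leq f\leq x$, so $f\in\Ss(H)$. Since $Q$ vanishes on $A\setminus\{0\}$, we have $f|_A=0$.

As $\veps$ is transcendental over $R$, the polynomial $Q(\veps,y,0)\in F[y]$ is nonzero. So $\lim_{z\to0^+}f_F(\veps,y,z)=\veps$ for all but finitely many $y\in(0,\veps)$, and $\varphi_0(f)=\veps\neq0$. Thus $A$ does not carry $\varphi_0$, and $\sd(\varphi_0)=3$. By Corollary \ref{necessary}, $\varphi_0$ has no substitution triple.
\end{proof}

\begin{remark}
The argument in \cite{f} breaks in \S4.3, Step S1.c, in the proof of the inclusions ${\mathfrak p}_i\subset\ker\varphi$. There a relation $A_2h-A_1\in\ker\varphi$ is used to replace $A_1$ by $A_2h$ in a limit along a path that tends to the core. However, an element of $\ker\varphi$ need not tend to zero along such a path. For instance, $xz/(y+z)$, extended by zero at the origin, belongs to $\ker\varphi_0$ and equals $\veps/2$ along $r\mapsto(\veps,r,r)$. Substitution Theorem II \cite[Thm.~4]{f} does not depend on this step.
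\end{remark}

\section{Weak continuous extension}\label{s3}

For $f\in\Ss(M)$, let $V(f)$ be the set of points of $\cl(M)$ near which $f$ is bounded. It is semialgebraic, open in $\cl(M)$ and contains $M$. In particular,
\begin{equation}\label{bounded}
\p\in V(f)_F\quad\text{for every $\p\in F^n$ adjacent to $M$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{ext}]
For $x\in\cl(M)$ consider the cluster set
$$
\Lambda_x:=\{c\in R:\ (x,c)\in\cl(\gr(f))\}=\bigcap_B\cl(f(M\cap B)),
$$
where $B$ runs over a basis of semialgebraic neighborhoods of $x$. If $x\in M$, then $\Lambda_x=\{f(x)\}$. Otherwise we may take every $M\cap B$ semialgebraically connected, so $\Lambda_x$ is convex.

Let $Y\subset\cl(M)\setminus M$ be the set of those $x$ for which $\Lambda_x$ has more than one point, and hence dimension one. Let $U$ be open and semialgebraic, and let $\Gamma$ be the graph of $f|_{M\cap U}$. Then $\{x\}\times\Lambda_x\subset\cl(\Gamma)\setminus\Gamma$ for $x\in Y\cap U$. By (P1),
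$$
\dim(Y\cap U)+1\leq\dim(\cl(\Gamma)\setminus\Gamma)\leq\dim(M\cap U)-1.
$$

Put $V:=V(f)$. At a point $x\in V$ the lower and upper limits of $f$ exist in $R$, being limits of bounded functions of the radius with semialgebraic graphs. Both belong to $\Lambda_x$. If $x\notin Y$ they coincide, so $f$ has a limit $\widehat f(x)$ at $x$. The function $\widehat f$ on $V\setminus Y$ has semialgebraic graph. It is continuous because an inequality $|f-\widehat f(x)|\leq\delta$ on $M\cap B$, with $B$ open, passes to $\widehat f$ on $(V\setminus Y)\cap B$.
\end{proof}

\section{Appropriate embedding of a simplex}\label{s4}

\begin{lem}\label{model}
Let $X$ be a union of open simplices of a finite complex $K$. Let $\sigma$ be an $\ell$-simplex of the barycentric subdivision of $K$ with $\sigma^0\subset X$. Then there are an appropriately embedded set $N\subset R^\ell$, whose closure is an $\ell$-dimensional convex polytope, and a semialgebraic map $g:\cl(N)\to\sigma$ that restricts to a homeomorphism $N\to\sigma\cap X$.
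\end{lem}
\begin{proof}
Identify the affine hull of $\sigma$ with $R^\ell$. The vertices $b_0,\ldots,b_\ell$ of $\sigma$ are the barycenters of simplices $\tau_0\subsetneq\cdots\subsetneq\tau_\ell$ of $K$. Let $\lambda_0,\ldots,\lambda_\ell$ be the barycentric coordinates on $\sigma$; all sets below are subsets of $\sigma$. A point whose last nonzero coordinate is $\lambda_j$ lies in $\tau_j^0$. So it belongs to $X$ if and only if $b_j$ does. In particular, $b_\ell\in X$.

If all $b_j\in X$, take $N=\sigma$ and $g=\id$. Otherwise let $k<\ell$ be the last index with $b_k\notin X$. Put
$$
\mu:=\lambda_{k+1}+\cdots+\lambda_\ell,\qquad\rho:=\{\lambda_k=\mu=0\}.
$$
Then $\sigma\cap X=\{\mu>0\}\cup(\rho\cap X)$. Define
$$
N:=\{\lambda_k<\mu\}\cup(\rho\cap X),\qquad\text{so that}\qquad\cl(N)=\{\lambda_k\leq\mu\}.
$$
The germs of $N$ are semialgebraically connected, since $N$ has a dense convex subset. The set $\cl(N)\setminus N$ lies between the $(\ell-1)$-dimensional convex set $\{\lambda_k=\mu>0\}$ and its closure. Hence $N$ is appropriately embedded.

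Let $g:\cl(N)\to\sigma$ and $g':\{\mu>0\}\cup\rho\to\sigma$ be the identity on $\rho$, and for $\mu>0$ set
\begin{align*}
g(\lambda)&:=\big(\lambda_0,\ldots,\lambda_{k-1},\ 2\lambda_k,\ (1-\tfrac{\lambda_k}{\mu})(\lambda_{k+1},\ldots,\lambda_\ell)\big),\\
g'(\lambda)&:=\big(\lambda_0,\ldots,\lambda_{k-1},\ \tfrac12\lambda_k,\ (1+\tfrac{\lambda_k}{2\mu})(\lambda_{k+1},\ldots,\lambda_\ell)\big).
\end{align*}
These formulas give mutually inverse maps between $\{\lambda_k<\mu\}$ and $\{\mu>0\}$. Both maps take values in $\sigma$ and preserve $\lambda_0,\ldots,\lambda_{k-1}$, whose sum equals $1$ on $\rho$. So both are continuous at the points of $\rho$ as well. Thus $g|_N$ and $g'|_{\sigma\cap X}$ are inverse homeomorphisms.
\end{proof}

\section{Proofs of the substitution results}\label{s5}

\subsection{Proof of Lemma \ref{sl}}
We first construct homomorphisms with a given core.

\begin{lem}\label{exist}
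Every point $\p\in F^n$ adjacent to $M$ is the core of a homomorphism $\varphi:\Ss(M)\to F$ with $\sd(\varphi)\leq\dd(\p)+1$. If $\p\notin M_F$ and $\dd(\p)\leq\dim M_{F,\p}-2$, there are infinitely many such homomorphisms.
\end{lem}
\begin{proof}
Choose a semialgebraic set $A\subset R^n$ of dimension $\dd(\p)$ with $\p\in A_F$, and apply (P4) to $M$ and $A$. The point $\q:=w_F(\p)$ lies in $\tau^0_F$ for a simplex $\tau$ with $\dim\tau\leq\dd(\p)$. Near $\q$, the set $w(M)_F$ is the union of the sets $\sigma^0_F$ with $\tau\subset\sigma$ and $\sigma^0\subset w(M)$. Fix such a $\sigma$ of dimension $\dim M_{F,\p}$. For $b\in\sigma^0$ define
$$
\alpha_b(r):=w_F^{-1}((1-r)\q+rb),\qquad\varphi_b(f):=\lim_{r\to0^+}f_F(\alpha_b(r)).
$$
The path $\alpha_b$ starts at $\p$ and lies in $M_F$ for $0<r\leq1$. The limit exists because $f_F$ is bounded near $\p$, by \eqref{bounded} and transfer. So $\varphi_b$ is a homomorphism with core $\p$. It is carried by $M\cap w^{-1}(C)$, where $C$ is the convex hull of $\tau\cup\{b\}$, and $\dim C\leq\dd(\p)+1$.

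Under the additional hypotheses, $\tau^0\cap w(M)=\varnothing$ and $\sigma$ has at least two vertices outside $\tau$. Let $c$ be one of them. Write $\lambda_a$ for the barycentric coordinate on $|K|$ at a vertex $a$, and put
$$
\pi:=\prod_{a\in\tau}\lambda_a,\qquad\mu:=\sum_{a\notin\tau}\lambda_a.
$$
The function $g:=\pi\lambda_c/\mu$ on $w(M)\setminus\tau$ satisfies $0\leq g\leq\pi$, and $\pi$ vanishes on $w(M)\cap\tau$. So $g$ extends by zero to an element of $\Ss(w(M))$. Since $\lambda_c/\mu$ is constant on the segment $(\q,b]$,
$$
\varphi_b(g\circ w|_M)=\pi_F(\q)\,\lambda_c(b)/\mu(b).
$$
Here $\pi_F(\q)\neq0$, and $\lambda_c(b)/\mu(b)$ takes every value in $(0,1)\subset R$ as $b$ varies.
\end{proof}

This proves part (iii) of Lemma \ref{sl} and the existence in part (ii). For the rest, take $U$ as in (P3).

(i) The first assertion is Corollary \ref{cluster} with $M'=M$. If $\p\notin M_F$, then $\p$ lies in the extension of $\cl(M\cap U)\setminus(M\cap U)$. So $\dd(\p)<e$ by (P1) and (P2).

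(ii) Given $f$, take $V=V(f)$ and $Y$ as in Theorem \ref{ext}, and put $M_f:=V\setminus Y$. We have $\p\in V_F$ by \eqref{bounded}. Also $\p\notin Y_F$, because $\dim(Y\cap U)\leq e-2<\dd(\p)$. By Corollary \ref{cluster}, every homomorphism with core $\p$ sends $f$ to $\widehat f_F(\p)$.\qed

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{carrier}(ii) we may replace $M$ by a closed carrier of least dimension. So assume $\dim M=\sd(\varphi)$.

\smallskip\noindent{\bf Step 1.} \emph{Choice of a triangulation.} Choose a tuple $u$ in $\Ss(M)$ that includes the coordinate functions and satisfies $\dd(\varphi(u))=\td(\varphi)$. Then $u:M\to R^m$ is an embedding. Apply (P4) to $u(M)$ and put $v:=w\circ u$. By Lemma \ref{comp}, $\varphi(v)=w_F(\varphi(u))$. As $w$ is an embedding, (P2) gives $\dd(\varphi(v))=\td(\varphi)$.

\smallskip\noindent{\bf Step 2.} \emph{Construction of $N$, $h$ and $\psi$.} By Lemma \ref{carrier}(i), the barycentric subdivision of $K$ has a simplex $\sigma$ such that $\sigma^0\subset v(M)$ and $v^{-1}(\sigma^0)$ carries $\varphi$. Necessarily $\ell:=\dim\sigma=\sd(\varphi)\leq n$. Let $N\subset R^\ell\subset R^n$ and $g$ be given by Lemma \ref{model} for $X=v(M)$. Then $h:=v^{-1}\circ g|_N$ is a closed embedding whose image $v^{-1}(\sigma)$ carries $\varphi$. By Lemma \ref{carrier}(ii), $\varphi=\psi\circ h^*$ for some $\psi$.

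\smallskip\noindent{\bf Step 3.} \emph{The core.} The core $\p$ of $\psi$ is adjacent to $N$ by Lemma \ref{comp}. Since $\cl(N)$ is an $\ell$-dimensional convex polytope, $\dim N_{F,\p}=\ell=\sd(\varphi)$. Since $g$ is defined on $\cl(N)$, the same lemma gives $\varphi(v)=\psi(g|_N)=g_F(\p)$. Hence
$$
\td(\varphi)=\dd(g_F(\p))\leq\dd(\p)\leq\td(\psi)=\td(\varphi).
$$
This proves (i).

If $\sd(\varphi)\leq\td(\varphi)+1$, then $\dd(\p)$ equals $\ell$ or $\ell-1$. In the first case $\p\in N_F$ by Lemma \ref{sl}(i). So (S1) holds, and (S2) follows from Lemma \ref{sl}(i) and (ii). The converse is Corollary \ref{necessary}.\qed

\subsection{Proof of Corollary \ref{range}}
Note that $M^{\geq3}$ is closed in $M$ and $\dim(M\setminus M^{\geq3})\leq2$.

\smallskip\noindent\emph{Sufficiency.} Let $M^{\geq3}$ be locally closed, and let $\varphi$ have core $\p$. By Theorem \ref{main} it is enough to show $\sd(\varphi)\leq\td(\varphi)+1$. If $\p\in M_F$, this follows from Lemma \ref{carrier}(iii).

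Suppose $\p\notin M_F$. By Lemma \ref{comp}, $\varphi$ does not factor through $\Ss(M^{\geq3})$. So $M\setminus M^{\geq3}$ carries $\varphi$ by Lemma \ref{carrier}, and $\sd(\varphi)\leq2$. Moreover $\p\notin R^n$, for otherwise $\|x-\p\|^2$ would be a unit of $\Ss(M)$ in $\ker\varphi$. Hence $\td(\varphi)\geq1$.

\smallskip\noindent\emph{Necessity.} Suppose that $M^{\geq3}$ is not locally closed. We construct a closed embedding $h:H\to M$. Then $\varphi_0\circ h^*$ has $\sd=3$ and $\td=1$ by Lemma \ref{carrier}(ii), so it has no substitution triple.

Apply (P4) to $M$ and put $X:=w(M)$. Let $D$ be the union of the simplices $\sigma$ with $\dim\sigma\geq3$ and $\sigma^0\subset X$. Then $M^{\geq3}=w^{-1}(D\cap X)$, so $D\setminus X$ is not closed. Hence one of these simplices $\sigma$ has faces $\rho\subset\tau$ with $\rho^0\subset X$ and $\tau^0\cap X=\varnothing$.

Choose affinely independent points $a\in\rho^0$, $b\in\tau^0$ and $c,c'\in\sigma^0$. The points of their convex hull that lie outside $X$ are exactly those of the segment $(a,b]$. Identify this convex hull affinely with $T$, so that $a=0$ and $b=(1,0,0)$. Define $\theta:T\to T$ by $\theta(0):=0$ and
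$$
\theta(x,y,z):=\frac13\Big(x+y+z,\ z,\ \frac{yz}{x+y+z}\Big).
$$
This map is continuous, it is injective on $H$, and $\theta^{-1}(X)=H$. For a closed semialgebraic set $C\subset T$, the image $\theta(C)$ is closed, so $\theta(C\cap H)=\theta(C)\cap X$ is closed in $X$. Thus $h:=w^{-1}\circ\theta|_H$ is a closed embedding.\qed

\subsection{Proof of Theorem \ref{all}}
(i) The map $u:=(\id_M,f_1,\ldots,f_r)$ is a homeomorphism onto $M':=u(M)$, and $\varphi(u)$ is adjacent to $M'$ by Lemma \ref{comp}. Lemma \ref{exist} gives $\chi:\Ss(M')\to F$ with core $\varphi(u)$ and
$$
\sd(\chi)\leq\dd(\varphi(u))+1\leq\td(\chi)+1.
$$
Then $\varphi':=\chi\circ(u^*)^{-1}$ satisfies $\varphi'(u)=\varphi(u)$. It has a substitution triple by Lemma \ref{carrier}(ii) and Theorem \ref{main}.

(ii) For every tuple $u$ in $\Ss(M)$, Lemma \ref{comp} gives $\varphi(u)\in\cl(u(M))_F=\cl(u_F(M_F))$. So the sets
$$
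\{x\in M_F:\ |f_F(x)-\varphi(f)|<\delta\},\qquad f\in\Ss(M),\quad0<\delta\in F,
$$
have the finite intersection property. Choose an ultrafilter on $M_F$ containing them all. Let $E$ be the corresponding ultrapower of $F$, and let $\q\in E^n$ be the class of the inclusion $M_F\to F^n$. By \L o\'s's theorem, $E$ is real closed, $\q\in M_E$, and the required inequalities hold.\qed

\end{document}
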